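\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Fatou--Bieberbach domains with prescribed pieces of boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
This paper is concerned with the local shape of the boundary of a Fatou--Bieberbach domain. In the first part, we show that if $U\subset\C^d$ is a bounded sublevel set of a continuous plurisubharmonic function on $\C^d$ and $P\subset\C^{2d+2}$ is bounded, then some Fatou--Bieberbach domain meets $\C^d\times P$ exactly in $U\times P$. For a disc or a ball, $2d$ additional variables are enough. Thus the boundary of a Fatou--Bieberbach domain in $\C^k$ can contain an open piece of a real analytic hypersurface when $k\ge3$, and this piece need not be Levi flat when $k\ge 6$. In the second part, we construct for every $k\ge3$ a Fatou--Bieberbach domain in $\C^k$ that coincides with a half space near each point of a dense open subset of its boundary.
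\end{abstract}
\maketitle

\section{Introduction}

\no Let $\Omega$ be a Fatou--Bieberbach domain in $\C^k$, i.e., a proper subdomain of $\C^k$ that is biholomorphic to $\C^k$. The classical examples are basins of attraction of automorphisms (see \cite{RR}), and their boundaries tend to be irregular. For a H\'enon map, the boundary of a basin is the forward Julia set \cite{BS}, which by the results of Bedford--Kim \cite{BK1}, \cite{BK2} is neither $C^1$--smooth nor semianalytic. On the other hand, Stens\o nes \cite{St} used a sequence of different automorphisms to obtain a Fatou--Bieberbach domain in $\C^2$ with $C^\infty$--smooth boundary. To our knowledge, it is not known whether the boundary can be real analytic.

\medskip

\no The shape of $\Omega$ can also be prescribed, at least approximately. Let $\Delta$ be the unit disc and let $U\Subset R\Delta$ be an open set with $C^1$--smooth boundary and connected complement. Globevnik \cite{Gl2} constructed a Fatou--Bieberbach domain in $\C^2$ whose intersection with $R\Delta\times R\Delta$ is an arbitrarily small $C^1$--perturbation of $U\times R\Delta$. Perturbations of polydiscs in higher dimensions are treated in \cite{Gl1}. An exact statement is available on a single line: answering a question of Rosay--Rudin \cite{RR}, Wold \cite{Wo} found a Fatou--Bieberbach domain in $\C^2$ whose intersection with $\C\times\{0\}$ has $\Delta$ as one of its components. We refer to \cite[Section 4]{FK} for a survey. These results lead to the following local version of the question about real analytic boundaries.

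\medskip

\no {\it Problem:} Can a Fatou--Bieberbach domain meet a tube exactly in a given product domain, with no perturbation? In particular, can its boundary contain an open piece of a real analytic hypersurface?

\medskip

\no We will show that the answer to both questions is yes in every dimension $k\ge3$. First, a large class of product domains can be realized exactly.

\begin{thm}\label{thm1}
Let $\phi$ be a continuous plurisubharmonic function on $\C^d$ such that $U=\{\phi<0\}$ is bounded, and let $P\subset\C^{2d+2}$ be bounded. Then there exists a Runge Fatou--Bieberbach domain $\Omega\subset\C^{3d+2}$ such that
\[
\Omega\cap(\C^d\times P)=U\times P.
\]
\end{thm}

\no For instance, $U$ can be any bounded convex domain. Theorem \ref{thm1} will be deduced from the case of balanced domains, where fewer variables are needed.

\begin{thm}\label{thm2}
Let $m\ge1$ and let $h$ be a plurisubharmonic function on $\C^m$ that is finite and continuous away from the origin and satisfies $h(tz)=h(z)+\log|t|$ for $t\in\C$. Let $D=\{h<0\}$ and let $P\subset\C^{2m}$ be bounded. Then there exists a Runge Fatou--Bieberbach domain $\Omega\subset\C^{3m}$ such that
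\[
\Omega\cap(\C^m\times P)=D\times P.
\]
\end{thm}

\no The boundary of a Fatou--Bieberbach domain has no strongly pseudoconvex points, since a local peak function at such a point would give a non--constant bounded plurisubharmonic function on the domain. In $\C^2$, every smooth piece of the boundary is therefore Levi flat. Taking $h=\log|z|$ in Theorem \ref{thm2} and multiplying by a Euclidean space shows that this fails in higher dimensions.

\begin{cor}\label{cor}
Let $m\ge1$ and $k\ge3m$. There exists a Fatou--Bieberbach domain in $\C^k$ whose intersection with the polydisc $(2\Delta)^k$ is the set of points of this polydisc with
\[
|z_1|^2+\cdots+|z_m|^2<1.
\]
In the polydisc, its boundary is a real analytic hypersurface whose Levi form has $m-1$ positive eigenvalues.
\end{cor}

\no Second, real analytic pieces can be made dense in the whole boundary.

\begin{thm}\label{thm3}
For every $k\ge3$, there exist a Runge Fatou--Bieberbach domain $\Omega\subset\C^k$ and a dense, relatively open set $M\subset\partial\Omega$ with the following property. Each $b\in M$ has a neighbourhood $V$ in $\C^k$ such that
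\[
\Omega\cap V=\{z\in V:\operatorname{Re}z_1<\operatorname{Re}b_1\}.
\]
\end{thm}

\no In all three theorems, the biholomorphism from $\Omega$ onto Euclidean space has Jacobian one. We do not obtain a domain whose entire boundary is real analytic, and we have no result in $\C^2$.

\medskip

\no As in \cite{St} and \cite{Gl2}, our domains arise from infinite compositions of shears of rapidly increasing degree. There, each shear adds a high power of one coordinate to the other. The sum differs slightly from the power, and this difference displaces the level sets of all later coordinates, which is the source of the perturbation. We keep the variable $z$ fixed and apply the shears alternately to two further blocks of variables. Each shear can then depend on $z$ as well as on the most recent coordinate, and so it can cancel the error in that coordinate. The main point, Proposition \ref{step}, is that this can be done by a shear that is still close to the identity on a large compact set.

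\section{Sequences of shears and an approximation lemma}

\no Throughout, $|\cdot|$ is the Euclidean norm. We write the points of $\C^{3m}$ as $x=(z,w)$, where $z\in\C^m$ and $w=(y_{-1},y_0)\in\C^m\times\C^m$. Given polynomial maps $g_j:\C^m\times\C^m\to\C^m$, $j\ge0$, define polynomial maps $y_j:\C^{3m}\to\C^m$ by
\begin{equation}\label{rec}
y_{j+1}=y_{j-1}+g_j(z,y_j).
\end{equation}
The following is a form of the push--out method of Dixon--Esterle \cite{DE}. We give the short proof.

\begin{lem}\label{push}
Let $R_j$, $j\ge1$, be positive numbers such that for every $j\ge1$,
\begin{equation}\label{small}
R_{j+1}\ge R_j+1\quad\text{and}\quad |g_j(z,y)|\le2^{-j}\ \text{ for } |z|\le j,\ |y|\le R_j.
\end{equation}
Let $K_j=\{|z|\le j,\ |y_{j-1}|\le R_j,\ |y_j|\le R_j\}$. Then $K_j\subset\operatorname{int}K_{j+1}$, the union $\Omega=\bigcup_{j\ge1}K_j$ is a Runge domain, and there is a biholomorphism $\Phi:\Omega\to\C^{3m}$ with Jacobian one of the form $\Phi(z,w)=(z,F(z,w))$.
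\end{lem}

\begin{proof}
Let $\Phi_j=(z,y_{j-1},y_j)$ for even $j$ and $\Phi_j=(z,y_j,y_{j-1})$ for odd $j$. Then $\Phi_0$ is the identity and $\Phi_{j+1}=\sigma_j\circ\Phi_j$, where $\sigma_j$ is a shear with Jacobian one that preserves $z$. Let $L_j$ be the product of the closed balls of radii $j,R_j,R_j$ about the origin of $\C^m$, so that $K_j=\Phi_j^{-1}(L_j)$. By (\ref{small}), $\sigma_j$ and $\sigma_j^{-1}$ move the points of $L_j$ by at most $2^{-j}$. Hence $K_j\subset\operatorname{int}K_{j+1}$ and $|\Phi_{j+1}-\Phi_j|\le2^{-j}$ on $K_j$. The sets $K_j$ are connected and polynomially convex, so $\Omega$ is a Runge domain. The maps $\Phi_j$ converge locally uniformly on $\Omega$ to a map $\Phi$ with Jacobian one. Being a non--degenerate limit of injective holomorphic maps, $\Phi$ is injective.

\medskip\no
Let $a\in\C^{3m}$ and choose $j$ such that $L_j$ contains the closed unit ball about $a$. For $l>j$, apply $\sigma_{l-1}^{-1},\ldots,\sigma_j^{-1}$ to $a$ in turn. The total displacement is less than $1$, so we never leave this ball. Hence $\Phi_l^{-1}(a)\in K_j$ for all $l>j$, and $\Phi$ maps any limit point of this sequence to $a$.
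\end{proof}

\begin{rem}\label{pull}
Let $\Omega$ be as in Lemma \ref{push} and let $p:\C^d\to\C^m$ be holomorphic. Set
\[
\Omega_p=\{(z',w)\in\C^d\times\C^{2m}:(p(z'),w)\in\Omega\}.
\]
Then $(z',w)\mapsto(z',F(p(z'),w))$ is a biholomorphism of $\Omega_p$ onto $\C^{d+2m}$ with Jacobian one. Moreover, $\Omega_p$ is Runge, as it is exhausted by the polynomially convex compact sets $\{|z'|\le j,\ (p(z'),w)\in K_j\}$.
\end{rem}

\no The maps $g_j$ will come from a standard application of H\"ormander's estimate. Fix an integer $N\ge1$ and let the unit circle act on $\C^m\times\C^m$ by $t\cdot(z,Y)=(tz,t^NY)$.

\begin{lem}\label{dbar}
Let $u$ be a continuous plurisubharmonic function on $\C^{2m}$, $\chi:\C^{2m}\to[0,1]$ a smooth invariant function, $Q$ an invariant compact set and $\theta>\max_Qu$. Then there exists $C>0$ with the following property. Let $n\ge1$ and let $f$ be holomorphic near $\supp\chi$. Suppose that $f(t\cdot\zeta)=t^nf(\zeta)$ for $|t|=1$, $\zeta\in\supp\chi$, and that
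\[
|f|\le e^{nu}\ \text{ on }\supp d\chi.
\]
Then there is a polynomial $G$ such that $G(tz,t^NY)=t^nG(z,Y)$ for all $t\in\C$ and
\[
|G-\chi f|\le Ce^{n\theta}\ \text{ on }Q.
\]
\end{lem}

\begin{proof}
Choose $r>0$ such that $u\le\theta$ on the $r$--neighbourhood of $Q$, and a ball $B$ about the origin containing this neighbourhood. The constants below do not depend on $n$ or $f$. The smooth form $\alpha=\ov\partial(\chi f)=f\ov\partial\chi$ satisfies $|\alpha|\le C_1e^{nu}$ on $B$. By \cite[Theorem 4.4.2]{Ho}, there is a function $v$ on $B$, necessarily smooth, with $\ov\partial v=\alpha$ and
\[
\int_B|v|^2e^{-2nu}(1+|\zeta|^2)^{-2}\le\int_B|\alpha|^2e^{-2nu}\le C_2.
\]
The interior estimate (see \cite[Lemma 4.4]{HW})
\[
|v(\zeta)|\le C_3\Big(\|v\|_{L^2(B(\zeta;r))}+\sup_{B(\zeta;r)}|\ov\partial v|\Big)
\]
now gives $|v|\le Ce^{n\theta}$ on $Q$. The function $G_0=\chi f-v$ is holomorphic on $B$. Its average
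\[
G(\zeta)=\frac1{2\pi}\int_0^{2\pi}e^{-ins}G_0(e^{is}\cdot\zeta)\,ds
\]
consists of the finitely many terms of weighted degree $n$ in the Taylor series of $G_0$. This averaging does not change $\chi f$, and $Q$ is invariant. Hence $|G-\chi f|\le Ce^{n\theta}$ on $Q$.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

\no Fix $h$ as in Theorem \ref{thm2} and let $h^+=\max\{h,0\}$. Note that $h-\log|z|$ is bounded on $\C^m\setminus\{0\}$ and that $\ov D=\{h\le0\}$.

\begin{defn}
A homogeneous polynomial map $S:\C^m\to\C^m$ of degree $N$ is an {\it $\ep$--approximation} of $h$ if
\[
e^{N(h-\ep)}\le|S|\le e^{N(h+\ep)}\ \text{ on }\C^m.
\]
\end{defn}

\no If $m=1$, a monomial will do. In general, approximation by finitely many homogeneous polynomials is classical. Results that reduce their number go back to Bishop's special polyhedra \cite{Bi}; see also \cite{BLL} for $m=2$. We include a proof of the version that we need.

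\begin{lem}\label{approx}
For every $\ep>0$, $h$ has $\ep$--approximations of arbitrarily large degree.
\end{lem}

\begin{proof}
The set $\ov D$ is polynomially convex, since polynomial and plurisubharmonic hulls in $\C^m$ agree \cite[Theorem 4.3.4]{Ho}. Let $h(a)=\ep/2$. Suppose that $|p(a)|\le\sup_D|p|$ for all homogeneous polynomials $p$. Expanding an arbitrary polynomial $q$ into homogeneous parts and using Cauchy's estimates, we get
\[
|q(e^{-\ep/4}a)|\le(1-e^{-\ep/4})^{-1}\sup_D|q|.
\]
Applied to the powers of $q$, this puts $e^{-\ep/4}a$ in the hull of $\ov D$, which is false. By the compactness of $\{h=\ep/2\}$, there are therefore homogeneous polynomials $p_1,\ldots,p_L$ with $\max_i|p_i|\le1$ on $\ov D$ and $\max_i|p_i|\ge1$ on $\{h=\ep/2\}$. After taking powers they have a common degree $\nu$, and then
\[
e^{\nu(h-\ep/2)}\le\max_i|p_i|\le e^{\nu h}.
\]
Let $q_l=(p_1^l,\ldots,p_L^l)$.

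\medskip\no
{\it Claim:} For all large $l$, there is an $m\times L$ matrix $A$ with entries in $\ov\Delta$ such that $|Aq_l|\ge l^{-m}|q_l|$ on $\C^m$.

\medskip\no
By homogeneity it is enough to work on the unit sphere. There $\max_i|p_i|$ is bounded below, so $q_l/|q_l|$ has Lipschitz constant $O(l)$. Hence there is $C_1$ such that $|Aq_l|/|q_l|$ has Lipschitz constant at most $C_1l$ for all such $A$. This function is unchanged under $z\mapsto tz$, $|t|=1$. Since $\mathbb P^{m-1}$ has real dimension $2m-2$, we can choose $O(l^{(m+1)(2m-2)})$ points on the sphere whose unimodular multiples are $l^{-m-1}$--dense in it. It suffices to find $A$ with $|Aq_l|/|q_l|>(C_1+1)l^{-m}$ at these points.

\medskip\no
Choose the entries of $A$ independently and uniformly in $\ov\Delta$. A unit vector $e\in\C^L$ has a component of modulus at least $L^{-1/2}$, so the probability that $|Ae|\le s$ is at most $(Ls^2)^m$. Hence the probability of failure at one of the chosen points is
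\[
O\big(l^{2m^2-2}\,l^{-2m^2}\big)=O(l^{-2}),
\]
and the claim follows.

\medskip\no
Now $S=Aq_l$ has degree $\nu l$ and $l^{-m}|q_l|\le|S|\le\sqrt{mL}\,|q_l|$. For large $l$, it is an $\ep$--approximation of $h$.
\end{proof}

\no In the next result, $Y$ should be thought of as a coordinate that equals $S(z)$ up to a small error. The polynomial $G$ is small where $Y$ is small, and yet it is almost insensitive to this error.

\begin{prop}\label{step}
For $0<\delta<1$ and $\rho\ge1$, there exists $\ep=\ep(\delta,\rho)\in(0,\delta/32]$ with the following property. Let $S$ be an $\ep$--approximation of $h$ of degree $N\ge2/\ep$. Then there exists $C>0$ such that for every $n\ge1$ and every homogeneous polynomial $f(z)$ of degree $n$ with $|f|\le e^{n(h+\ep)}$, there is a polynomial $G(z,Y)$ satisfying
\begin{enumerate}
\item[(i)] $|G|\le Ce^{-n\ep}$ on $Q_0=\{|z|\le\rho,\ |Y|\le e^{-N\delta}\}$,
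\item[(ii)] $|G-f|\le Ce^{n(h^+-\ep)}$ on $T=\{|Y-S(z)|\le e^{N(h^+(z)-2\delta)}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let
\[
A=2+\max_{|z|\le\rho}h^+,\qquad \mu=\frac{\delta}{2(A+2)},\qquad\ep=\frac{\mu\delta}4.
\]
Then $\ep\le\delta/32$, and $N^{-1}\log4\le\ep$ by assumption. Consider the continuous plurisubharmonic function
\[
u(z,Y)=\max\Big\{\frac{1-\mu}N\log|Y|+\frac\mu N\log|Y-S(z)|+4\ep,\ -1\Big\}
\]
and the invariant compact set $Q=Q_0\cup Q_1$, where $Q_1=T\cap\{h\le0\}$.

\medskip\no
{\it Claim:} $u\le-2\ep$ on $Q$.

\medskip\no
On $Q_0$ we have $|Y-S|\le e^{NA}$, so the first term in the maximum is at most
\[
-(1-\mu)\delta+\mu A+\mu\delta\le-\delta+\mu(A+2)=-\delta/2.
\]
On $Q_1$ we have $|Y|\le2e^{N\ep}\le e^{2N\ep}$ and $|Y-S|\le e^{-2N\delta}$, so this term is at most $2\ep-2\mu\delta+4\ep=-2\ep$. This proves the claim.

\medskip\no
Let $\chi_0(|z|)$ be a smooth cut--off function that vanishes near $z=0$ and equals $1$ on $\{h\ge-2\}$. Let $\chi_1$ be a smooth cut--off function equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Then
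\[
\chi(z,Y)=\chi_0(|z|)\,\chi_1\big(|Y-S(z)|/|S(z)|\big)
\]
is smooth and invariant. At a point of $\supp d\chi$, either $h\le-2$ or $|S|/4\le|Y-S|\le|S|/2$. In the first case $|f|\le e^{-n}\le e^{nu}$. In the second case $|Y|\ge|S|/2$, and so
\[
u\ge\frac1N\log\frac{|S|}4+4\ep\ge h+2\ep.
\]
Thus $|f|\le e^{nu}$ on $\supp d\chi$. Lemma \ref{dbar} with $\theta=-\ep$ gives a polynomial $G$ of weighted degree $n$ with $|G-\chi f|\le Ce^{-n\ep}$ on $Q$.

\medskip\no
At a point of $Q_0$ where $\chi\neq0$, we have $|S|\le2|Y|\le2e^{-N\delta}$ and hence $h\le-\delta+2\ep$. At a point of $Q_1$ where $\chi\ne1$, either $h\le-2$ or $|S|\le4|Y-S|\le4e^{-2N\delta}$, and again $h\le-\delta+2\ep$. At all these points,
\[
|f|\le e^{n(3\ep-\delta)}\le e^{-n\ep}.
\]
After replacing $C$ by $C+1$, this proves (i), and it proves (ii) on $Q_1$.

\medskip\no
Finally, let $(z,Y)\in T$ with $h(z)>0$ and put $t=e^{-h(z)}$. Then $(tz,t^NY)\in Q_1$, and (ii) at $(z,Y)$ follows from the weighted homogeneity of $G-f$.
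\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $P$ is a closed ball. We will choose numbers $0<\delta_j<1/j$, integers $N_j$ and the maps $g_j$ in (\ref{rec}). The following notation will be used here and in the next section:
\begin{equation}\label{notation}
\Lambda_j=e^{4jN_j\delta_j},\qquad R_j=\Lambda_je^{-N_j\delta_j},\qquad Y_j=y_j/\Lambda_j.
\end{equation}
Thus $|y_j|\le R_j$ if and only if $|Y_j|\le e^{-N_j\delta_j}$. Let $\ep_j=\ep(\delta_j,j)$ be as in Proposition \ref{step}.

\medskip\no
{\bf Induction statement:} For $j\ge1$, the maps $g_0,\ldots,g_{j-1}$ and the numbers $\delta_i,N_i$, $i\le j$, have been chosen so that:
\begin{itemize}
\item[(a)] $N_j\ge2/\ep_j$, and $S_j$ is an $\ep_j$--approximation of $h$ of degree $N_j$.
\item[(b)] $|Y_j-S_j(z)|\le e^{N_j(h^+(z)-2\delta_j)}$ on $\C^m\times P$.
\item[(c)] $|y_{j-1}|\le R_j$ on $\{|x|\le j\}$, and (\ref{small}) holds for the indices $1,\ldots,j-1$.
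\end{itemize}

\medskip\no
{\it Initial case:} Let $\delta_1=1/2$, take $S_1$ from Lemma \ref{approx} and let $g_0(z,y)=\Lambda_1S_1(z)$. Then $Y_1-S_1=e^{-2N_1}y_{-1}$ and $R_1=e^{3N_1/2}$. So (a)--(c) hold if $N_1$ is large.

\medskip\no
{\it General case:} Assume the statement for $j$ and let $c=\ep_j$. Set
\begin{equation}\label{delta}
\delta_{j+1}=\frac c{8(j+1)}.
\end{equation}
This determines $\ep_{j+1}$, and $\ep_{j+1}\le\ep_j$. Let $S_{j+1}$ be an $\ep_{j+1}$--approximation of $h$ of large degree $n$. Apply Proposition \ref{step}, with $S=S_j$, to each component of $S_{j+1}$. In view of (b), we get a polynomial map $G_n$ such that
\begin{align*}
|G_n(z,Y)|&\le Ce^{-cn}&&\text{for }|z|\le j,\ |Y|\le e^{-N_j\delta_j},\\
|G_n(z,Y_j)-S_{j+1}(z)|&\le Ce^{n(h^+-c)}&&\text{on }\C^m\times P,
\end{align*}
where $C$ does not depend on $n$. Let $N_{j+1}=n$, so that $\Lambda_{j+1}=e^{cn/2}$, and define
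\begin{equation}\label{gj}
g_j(z,y)=\Lambda_{j+1}\,G_n(z,y/\Lambda_j).
\end{equation}
Then $|g_j|\le Ce^{-cn/2}$ for $|z|\le j$, $|y|\le R_j$. Also, $R_{j+1}\to\infty$ as $n\to\infty$, while $y_j$ does not depend on $n$. Hence (a) and (c) hold for $j+1$ when $n$ is large. Next,
\begin{equation}\label{next}
Y_{j+1}=G_n(z,Y_j)+e^{-cn/2}y_{j-1}.
\end{equation}
Since $y_{j-1}$ is a polynomial map, $|y_{j-1}|\le C'e^{nh^+}$ on $\C^m\times P$ for $n\ge\deg y_{j-1}$, with $C'$ independent of $n$. Therefore
\[
|Y_{j+1}-S_{j+1}|\le(C+C')e^{n(h^+-c/2)}\ \text{ on }\C^m\times P.
\]
As $2\delta_{j+1}<c/2$, this gives (b) for large $n$ and completes the induction.

\medskip\no
Let $\Omega$ be the domain given by Lemma \ref{push} and let $x=(z,w)\in\C^m\times P$.

\medskip\no
{\it Case 1:} Suppose that $h(z)\ge0$. By (a) and (b), for every $j$,
\[
|Y_j(x)|\ge e^{N_jh(z)}\big(e^{-N_j\ep_j}-e^{-2N_j\delta_j}\big)>e^{-N_j\delta_j}.
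\]
So $x$ lies in none of the sets $K_j$, i.e., $x\notin\Omega$.

\medskip\no
{\it Case 2:} Suppose that $h(z)<0$. For large $j$, we have $h(z)\le-3\delta_j$ and $|x|\le j$. Then
\[
|Y_j(x)|\le2e^{-2N_j\delta_j}\le e^{-N_j\delta_j}.
\]
Together with (c), this shows that $x\in K_j\subset\Omega$.

\medskip\no
Hence $\Omega\cap(\C^m\times P)=D\times P$. In particular, $\Omega\ne\C^{3m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Again we may assume that $P$ is a closed ball. Choose $R$ with $U\subset\{|z'|<R\}$, and then $\eta>0$ with $\eta\phi<\log2$ on $\{|z'|\le2R\}$. Define
\[
\widetilde\phi(z')=\begin{cases}\max\{\eta\phi(z'),\log(|z'|/R)\}&\text{if }|z'|\le2R,\\ \log(|z'|/R)&\text{if }|z'|>2R.\end{cases}
\]
This is a continuous plurisubharmonic function with $\{\widetilde\phi<0\}=U$. On $\C\times\C^d$, let
\[
h(z_0,z')=\widetilde\phi(z'/z_0)+\log|z_0|\ \text{ for }z_0\ne0,\qquad h(0,z')=\log(|z'|/R).
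\]
Since $h=\log(|z'|/R)$ on $\{|z'|>2R|z_0|\}$, the function $h$ satisfies the assumptions of Theorem \ref{thm2} with $m=d+1$. Let $\Omega$ be the domain constructed in its proof and let $p(z')=(1,z')$. By Remark \ref{pull}, $\Omega_p$ is a Runge domain biholomorphic to $\C^{3d+2}$, and it meets $\C^d\times P$ in $\{h\circ p<0\}\times P=U\times P$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\no In this section $m=1$. We will control the boundary along several cylinders $\{|z|=r\}$ at once, and add at most one small piece of a cylinder at each stage. Theorem \ref{thm3} will follow from:

\begin{thm}\label{cyl}
Let $P\subset\C^2$ be a closed ball. There exists a domain $\Omega\subset\C^3$ as in Lemma \ref{push} such that:
\begin{enumerate}
\item[(i)] $\Omega\cap(\C\times P)=\Delta\times P$.
\item[(ii)] Every open set that meets $\partial\Omega$ contains a closed ball $T$, centred at a point of a cylinder $\{|z|=r\}$ with $r>0$, such that $\Omega\cap T=\{|z|<r\}\cap T$.
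\end{enumerate}
\end{thm}

\no For a given $N\ge1$, by a {\it weight} we will mean a function on $\C^2$ of the form
\[
v(z,Y)=\text{const}+\frac1N\sum_i\mu_i\log|Y-\xi_iz^N|,
\]
where the sum is finite, $\xi_i\in\C$, $\mu_i>0$ and $\sum_i\mu_i=1$. We write $\psi(\xi)=v(1,\xi)$, so that $v=\log|z|+\psi(Y/z^N)$ for $z\neq0$. As before, $Q_0=\{|z|\le\rho,\ |Y|\le e^{-N\delta}\}$.

\begin{lem}\label{glue}
Let $v$ be a weight and let $r_1,\ldots,r_L>0$. Let $D_1,\ldots,D_L$ be open discs in $\C$ with pairwise disjoint closures. Let $D_k'$ be the disc concentric with $D_k$ of half its radius, and let $E_k\subset D_k'$ be compact. Suppose that
\begin{enumerate}
\item[(i)] $v<0$ on $Q_0$,
\item[(ii)] $\psi+\log r_k>0$ on $\ov{D_k}\setminus D_k'$ and $\psi+\log r_k<0$ on $E_k$,
\item[(iii)] $|\xi|r_k^N>e^{-N\delta}$ for $\xi\in\ov{D_k}$.
\end{enumerate}
Then there exist $0<c<1$, $C>0$ and polynomials $G_n(z,Y)$, $n\ge1$, such that $|G_n|\le Ce^{-cn}$ on $Q_0$ and
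\[
|G_n(z,Y)-(z/r_k)^n|\le Ce^{-cn}|z/r_k|^n\quad\text{whenever }z\ne0,\ Y/z^N\in E_k.
\]
\end{lem}

\begin{proof}
Let $u=\max\{v,-1\}$. Choose cut--off functions $\chi_k$ that equal $1$ on $D_k'$ and have compact support in $D_k$, and a cut--off function $\chi_0(|z|)$ that vanishes near $z=0$ and equals $1$ for $|z|\ge e^{-1}\min_kr_k$. Let
\[
\chi(z,Y)=\chi_0(|z|)\sum_{k=1}^L\chi_k(Y/z^N).
\]
The support of $\chi$ is covered by the disjoint open sets $W_k=\{z\ne0,\ Y/z^N\in D_k\}$. Let $f=(z/r_k)^n$ on $W_k$. At a point of $W_k\cap\supp d\chi$, either $Y/z^N\notin D_k'$ and then $|f|\le e^{nv}$ by (ii), or $|z|\le r_k/e$ and then $|f|\le e^{-n}$. So $|f|\le e^{nu}$ on $\supp d\chi$.

\medskip\no
Let $Q_k=\{|z|=r_k,\ Y/z^N\in E_k\}$ for $1\le k\le L$. By (i) and (ii), $u<0$ on the invariant compact set $Q=Q_0\cup Q_1\cup\cdots\cup Q_L$. Lemma \ref{dbar} gives $c>0$ and polynomials $G_n$ of weighted degree $n$ with $|G_n-\chi f|\le Ce^{-cn}$ on $Q$. By (iii), $|z/r_k|$ is bounded on $Q_0\cap W_k$ by a constant smaller than $1$. This gives the estimate on $Q_0$, after decreasing $c$ and increasing $C$. For $k\ge1$ we have $\chi=1$ on $Q_k$, so the second estimate holds there. It extends to all $z\ne0$ by weighted homogeneity.
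\end{proof}

\begin{lem}\label{weight}
Let $\delta,\lambda\in(0,1)$ and $0<r_1<\cdots<r_L\le\rho$. There exists $\tau\in(0,\delta/2)$ such that for all sufficiently large $N$, the hypotheses of Lemma \ref{glue} hold for some weight $v$ and the discs
\[
D_k=\{|r_k^N\xi-1|<e^{-N\lambda/2}\},\qquad E_k=\{|r_k^N\xi-1|\le e^{-2N\lambda}\}.
\]
Moreover,
\begin{equation}\label{free}
\psi(\xi)\ge\frac\tau3+\frac1N\log|\xi|\quad\text{for }\xi\notin D_1\cup\cdots\cup D_L.
\end{equation}
\end{lem}

\begin{proof}
For $\tau>0$, define recursively
\[
b_k=\tau+\sum_{i<k}\mu_i\log(r_k/r_i),\qquad\mu_k=b_k/\lambda\qquad(1\le k\le L),
\]
and let $\mu=\mu_1+\cdots+\mu_L$ and $A=1+\log(\rho/r_1)$. Note that $b_k\ge\tau$ and that $\mu$ is proportional to $\tau$. Fix $\tau$ so small that $\mu<1/2$ and $\tau+\mu A<\delta/2$. With $\xi_k=r_k^{-N}$, let
\[
v(z,Y)=\tau+\frac{1-\mu}N\log|Y|+\frac1N\sum_{k=1}^L\mu_k\log|Y-\xi_kz^N|.
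\]
On $Q_0$ we have $|Y-\xi_kz^N|\le e^{NA}$, so $v\le\tau-(1-\mu)\delta+\mu A<0$. This is (i).

\medskip\no
For large $N$ we have $\xi_{k+1}\le\xi_k/4$. Hence if $|\xi/\xi_k-1|\le1/2$, then
\[
\log|\xi|=\log\xi_k+O(1),\qquad\log|\xi-\xi_i|=\log\max\{\xi_i,\xi_k\}+O(1)\quad(i\neq k),
\]
with absolute constants. Consequently, for such $\xi$,
\begin{equation}\label{well}
\psi(\xi)+\log r_k=b_k\Big(1+\frac{\log|\xi/\xi_k-1|}{N\lambda}\Big)+O(1/N).
\end{equation}
The right side is at least $\tau/2-O(1/N)$ on $\ov{D_k}\setminus D_k'$ and at most $-\tau+O(1/N)$ on $E_k$. This gives (ii) for large $N$. Condition (iii), the disjointness of the closed discs $\ov{D_k}$ and the inclusions $E_k\subset D_k'$ are clear for large $N$.

\medskip\no
Lastly, the function
\[
\psi(\xi)-\frac1N\log|\xi|=\tau+\frac1N\sum_{k=1}^L\mu_k\log|1-\xi_k/\xi|
\]
is harmonic away from $0$ and the points $\xi_k$. It tends to $+\infty$ at $0$ and to $\tau$ at infinity. By (\ref{well}), it is at least $\tau/3$ on each $\partial D_k$ when $N$ is large. The minimum principle gives (\ref{free}).
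\end{proof}

\begin{proof}[Proof of Theorem \ref{cyl}]
Choose open balls $B_j\subset\{|x|<j\}$, $j\ge1$, such that every ball in $\C^3$ with rational centre and radius occurs infinitely often among them. We keep the notation (\ref{notation}), with $0<\delta_j<1/j$. At stage $j$ there will be a finite set $\mathcal R_j\subset(0,j]$ of radii, and a set $T_j(r)$ for each $r\in\mathcal R_j$. This set is a union of finitely many closed balls, together with $\C\times P$ when $r=1$. Both $\mathcal R_j$ and $T_j(r)$ increase with $j$.

\medskip\no
{\bf Induction statement:} For $j\ge1$, these sets, the maps $g_0,\ldots,g_{j-1}$ and the numbers $\delta_i,N_i$, $i\le j$, have been chosen so that:
\begin{itemize}
\item[(a)] $N_j$ is large enough for Lemma \ref{weight} with $\delta=\delta_j$, $\rho=j$, the radii $\mathcal R_j$, and each of the values $\lambda=\delta_j/4$ and $\lambda=\delta_j/32$. Also $N_j\delta_j\ge16$ and $N_j\tau_j\ge4$, where $\tau_j$ is the number given by that lemma for $\lambda=\delta_j/4$.
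\item[(b)] $|Y_j-(z/r)^{N_j}|\le e^{-2N_j\delta_j}\max\{|z/r|,1\}^{N_j}$ on $T_j(r)$, for every $r\in\mathcal R_j$.
\item[(c)] $|y_{j-1}|\le R_j$ on $\{|x|\le j\}$, and (\ref{small}) holds for the indices $1,\ldots,j-1$.
\end{itemize}

\medskip\no
{\it Initial case:} Take $\mathcal R_1=\{1\}$, $T_1(1)=\C\times P$, $\delta_1=1/2$ and $g_0=\Lambda_1z^{N_1}$ with $N_1$ large.

\medskip\no
{\it General case:} Assume the statement for $j$. Write $N,\delta,\tau$ for $N_j,\delta_j,\tau_j$, let $\mathcal R_j=\{r_1<\cdots<r_L\}$, and put $\xi(x)=Y_j(x)/z^N$ for $z\ne0$. Call $j$ {\it active} if $B_j$ contains a point where $|Y_j|\le e^{-N\delta}$ and a point where $|Y_j|>2$. Let
\[
O=\{x\in B_j:z\neq0,\ |Y_j(x)|>e^{-N\tau/4}\}.
\]
We now choose the data for Lemma \ref{glue} and define $\mathcal R_{j+1}$ and $T_{j+1}(r)$. These sets agree with those of stage $j$ apart from the additions described below.

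\medskip\no
{\it Case 1:} Suppose that $j$ is active and that some $x_*\in O$ satisfies
\[
|r_k^N\xi(x_*)-1|>e^{-N\delta/8}\quad\text{for all }k.
\]
These are open conditions, so we may assume that $r_*=|z(x_*)|\notin\mathcal R_j$. Take $v$, $D_k$, $E_k$ from Lemma \ref{weight} with $\lambda=\delta/4$. Then $\xi_*=\xi(x_*)$ lies in no $\ov{D_k}$, and $|\xi_*|r_*^N>e^{-N\tau/4}$. By (\ref{free}),
\[
\psi(\xi_*)+\log r_*>\tau/3-\tau/4>0.
\]
Choose a disc $D_*$ centred at $\xi_*$ whose closure misses $0$ and every $\ov{D_k}$, and so small that $\psi+\log r_*>0$ and $|\xi|r_*^N>e^{-N\delta}$ on $\ov{D_*}$. Replace $v$ by the weight
\[
(1-\eta)v+\frac\eta N\log|Y-\xi_*z^N|.
\]
The new logarithm is locally bounded above, and for $z=1$ it is bounded on the closed annuli $\ov{D_k}\setminus D_k'$ and $\ov{D_*}\setminus D_*'$. So for small $\eta>0$, the strict inequalities (i) and (ii) of Lemma \ref{glue} persist, and $\psi+\log r_*>0$ still holds on $\ov{D_*}\setminus D_*'$. Now $\psi(\xi_*)=-\infty$, so $\psi+\log r_*<0$ on a small closed disc $E_*\subset D_*'$ centred at $\xi_*$. Thus Lemma \ref{glue} applies with $r_*,D_*,E_*$ added to the list. Add $r_*$ to the radii, and let $T_{j+1}(r_*)$ be a closed ball in $O$ centred at $x_*$ on which $\xi(x)\in E_*$.

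\medskip\no
{\it Case 2:} Suppose that $j$ is active and that there is no such point. Since $B_j\setminus\{z=0\}$ is connected and dense in $B_j$, it contains a path from a point where $|Y_j|<e^{-N\tau/4}$ to a point where $|Y_j|>2$. As $e^{-N\tau/4}<1/2$, a final segment of this path lies in $O$ and starts at a point where $|Y_j|<1/2$. The discs $\{|r_k^N\xi-1|\le e^{-N\delta/8}\}$ are pairwise disjoint, so there is a single $k$ such that
\[
\big|Y_j/(z/r_k)^N-1\big|=|r_k^N\xi(x)-1|\le e^{-N\delta/8}<1/2
\]
along the segment. It follows that $|z|<r_k$ at its initial point and $|z|>r_k$ at its end point. Let $x_*$ be a point of the segment with $|z|=r_k$. Take $v$, $D_k$, $E_k$ from Lemma \ref{weight} with $\lambda=\delta/32$. Then $\xi(x_*)$ is an interior point of $E_k=\{|r_k^N\xi-1|\le e^{-N\delta/16}\}$. Add to $T_j(r_k)$ a closed ball in $O$ centred at $x_*$ on which $\xi(x)\in E_k$.

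\medskip\no
{\it Case 3:} If $j$ is not active, take $v$, $D_k$, $E_k$ from Lemma \ref{weight} with $\lambda=\delta/4$ and add nothing.

\medskip\no
In each case, let $c$ and $G_n$ be given by Lemma \ref{glue}. We may assume that $c\le\delta/2$.

\medskip\no
{\it Claim:} There is a constant $C$, independent of $n$, such that for every $r\in\mathcal R_{j+1}$,
\[
|G_n(z,Y_j)-(z/r)^n|\le Ce^{-cn}\max\{|z/r|,1\}^n\ \text{ on }T_{j+1}(r).
\]

\no On a newly added ball, this is immediate from Lemma \ref{glue}. Let $x\in T_j(r_k)$ and $s=(z/r_k)^N$. If $|Y_j(x)|>e^{-N\delta}$, then (b) gives $|s|\ge e^{-N\delta}/2$ and
\[
|Y_j(x)/s-1|\le2e^{-N\delta}\le e^{-N\delta/2}.
\]
So $\xi(x)\in E_k$ for either value of $\lambda$, and Lemma \ref{glue} applies again. If $|Y_j(x)|\le e^{-N\delta}$, then (b) gives $|s|\le2e^{-N\delta}$, and hence $|z/r_k|\le e^{-\delta/2}$. In this case $(z,Y_j(x))\in Q_0$, and both $G_n(z,Y_j(x))$ and $(z/r_k)^n$ are $O(e^{-cn})$. This proves the claim.

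\medskip\no
Define $\delta_{j+1}$ by (\ref{delta}), let $N_{j+1}=n$ and define $g_j$ by (\ref{gj}). Since $\delta_{j+1}$ and $\mathcal R_{j+1}$ do not depend on $n$, (a) holds for $j+1$ when $n$ is large. So does (c), as in the proof of Theorem \ref{thm2}. The polynomial $y_{j-1}$ is bounded on the finitely many balls, and it is $O(\max\{|z|,1\}^{\deg y_{j-1}})$ on $\C\times P$. Hence (b) follows for large $n$ from the claim, (\ref{next}) and the inequality $2\delta_{j+1}<c/2$. This completes the induction.

\medskip\no
Let $\Omega$ be the domain given by Lemma \ref{push} and let $x\in T_i(r)$. Then (b) holds at $x$ for all $j\ge i$. If $|z|\ge r$, then $|Y_j(x)|\ge1/2$ for these $j$, and so $x\notin\Omega$. If $|z|<r$, then for large $j$ we have $|z/r|\le e^{-2\delta_j}$, and hence $|Y_j(x)|\le2e^{-2N_j\delta_j}\le e^{-N_j\delta_j}$. By (c), $x\in K_j$ for large $j$. Therefore
\begin{equation}\label{trace}
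\Omega\cap T_i(r)=\{|z|<r\}\cap T_i(r).
\end{equation}
In particular, (i) holds.

\medskip\no
To prove (ii), let $b\in\partial\Omega$ and let $B\ni b$ be a ball with rational centre and radius. By (\ref{trace}), it suffices to show that some $j$ with $B_j=B$ is active. Suppose not, and fix a closed ball $B'\subset B\cap\Omega$. For large $j$ we have $B'\subset K_j$, and so $|Y_j|\le e^{-N_j\delta_j}$ on $B'$. Hence $|Y_j|\le2$ on $B$ for all large $j$ with $B_j=B$. Since the maps $\Phi_j$ converge uniformly on $B'$, there is $C$ with $|Y_j|\le C/\Lambda_j$ on $B'$ for all $j$. By the two constants theorem, there is $\theta\in(0,1)$, depending only on $B$, $B'$ and $b$, such that for these $j$,
\[
|Y_j(b)|\le2(C/\Lambda_j)^\theta=2C^\theta e^{-4j\theta N_j\delta_j}.
\]
For large $j$ this is at most $e^{-N_j\delta_j}$, and (c) shows that $b\in K_j\subset\Omega$. This contradicts $b\in\partial\Omega$.
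\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\Omega\subset\C^3$ be as in Theorem \ref{cyl}, and let $p(z')=e^{z_1}$ for $z'=(z_1,\ldots,z_{k-2})$. By Remark \ref{pull}, $\Omega_p$ is a Runge domain in $\C^k$ that is biholomorphic to $\C^k$. It is a proper subdomain by Theorem \ref{cyl}(i).

\medskip\no
Let $M_0$ be the set of points of $\partial\Omega$ near which $\Omega$ coincides with $\{|z|<r\}$ for some $r>0$. It is relatively open in $\partial\Omega$, and it is dense by Theorem \ref{cyl}(ii). The map $\pi(z',w)=(e^{z_1},w)$ is continuous and open, and $\Omega_p=\pi^{-1}(\Omega)$. Hence $\partial\Omega_p=\pi^{-1}(\partial\Omega)$, and $M=\pi^{-1}(M_0)$ is relatively open and dense in $\partial\Omega_p$. Near a point $b\in M$, the domain $\Omega_p$ is given by $\operatorname{Re}z_1<\log r=\operatorname{Re}b_1$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK1} E. Bedford and K. Kim, \emph{No smooth Julia sets for polynomial diffeomorphisms of $\C^2$ with positive entropy}, arXiv:1506.01456.

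\bibitem{BK2} E. Bedford and K. Kim, \emph{Julia sets for polynomial diffeomorphisms of $\C^2$ are not semianalytic}, arXiv:1703.04168.

\bibitem{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. II. Stable manifolds and recurrence}, J. Amer. Math. Soc. \textbf{4} (1991), 657--679.

\bibitem{Bi} E. Bishop, \emph{Mappings of partially analytic spaces}, Amer. J. Math. \textbf{83} (1961), 209--242.

\bibitem{BLL} T. Bloom, N. Levenberg and Yu. Lyubarskii, \emph{A Hilbert lemniscate theorem in $\C^2$}, Ann. Inst. Fourier (Grenoble) \textbf{58} (2008), 2191--2220.

\bibitem{DE} P. G. Dixon and J. Esterle, \emph{Michael's problem and the Poincar\'e--Fatou--Bieberbach phenomenon}, Bull. Amer. Math. Soc. (N.S.) \textbf{15} (1986), 127--187.

\bibitem{FK} F. Forstneri\v c and F. Kutzschebauch, \emph{The first thirty years of Anders\'en--Lempert theory}, Anal. Math. \textbf{48} (2022), 489--544.

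\bibitem{Gl1} J. Globevnik, \emph{A bounded domain in $\C^N$ which embeds holomorphically into $\C^{N+1}$}, Ark. Mat. \textbf{35} (1997), 313--325.

\bibitem{Gl2} J. Globevnik, \emph{On Fatou--Bieberbach domains}, Math. Z. \textbf{229} (1998), 91--106.

\bibitem{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, Amsterdam, 1990.

\bibitem{HW} L. H\"ormander and J. Wermer, \emph{Uniform approximation on compact sets in $\C^n$}, Math. Scand. \textbf{23} (1968), 5--21.

\bibitem{RR} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{St} B. Stens\o nes, \emph{Fatou--Bieberbach domains with $C^\infty$--smooth boundary}, Ann. of Math. (2) \textbf{145} (1997), 365--377.

\bibitem{Wo} E. F. Wold, \emph{A Fatou--Bieberbach domain intersecting the plane in the unit disk}, Proc. Amer. Math. Soc. \textbf{140} (2012), 4205--4208.

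\end{thebibliography}
\end{document}
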